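\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Stochastic differential games with random coefficients: comparison for degenerate stochastic Hamilton--Jacobi--Bellman--Isaacs equations with Neumann boundary conditions}
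\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-2em}

\textbf{Abstract}.
We prove a comparison theorem for the stochastic Hamilton--Jacobi--Bellman--Isaacs (HJBI) equations with nonlinear Neumann boundary conditions introduced by Buckdahn, Li and Li \cite{BLL}, who obtained comparison for a linear equation in dimension one. Here the dimension is arbitrary, the equation is fully nonlinear, and the diffusion coefficient may be random, controlled and degenerate. Under the assumptions of the existence theory alone, every viscosity subsolution $u$ and supersolution $v$ satisfy $u\le v+C\fm$, where $\fm$ is the oscillation of the boundary generator with respect to the controls on the characteristic part of the boundary. Uniqueness follows when this generator is free of the controls, when the boundary is noncharacteristic, and in the whole space. An example with a continuum of solutions shows that uniqueness fails in general and that the order of the bound is optimal. The proof replaces the random semisolutions by deterministic semicontinuous envelopes in finite dimensions and then doubles the variables.

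\section{Introduction}

This paper concerns uniqueness for the dynamic programming equation of a zero-sum stochastic differential game with random coefficients. The state solves a reflected stochastic differential equation (RSDE) in the sense of Lions and Sznitman \cite{LS}, and the payoff solves a generalized backward stochastic differential equation (GBSDE) in the sense of Pardoux and Zhang \cite{PZ}. For deterministic coefficients, recursive games are treated in \cite{BL} and recursive control with reflection in \cite{LT}. Uniqueness there comes from the doubling of variables \cite{CIL}. With random coefficients the unknown is an adapted random field which is only measurable in $\omega$, and this method does not apply as it stands.

Stochastic Hamilton--Jacobi--Bellman (HJB) equations were introduced by Peng \cite{Peng}. Qiu \cite{Q18} defined their viscosity solutions, and Qiu and Zhang \cite{QZ} extended the theory to games in $\R^d$. The uniqueness theorems of \cite{Q18,QZ}, like the one for jump diffusions in \cite{LM}, require a deterministic diffusion coefficient. Qiu \cite{Q26} has recently removed this restriction for control problems in $\R^d$, allowing also unbounded coefficients. That result uses a different notion of viscosity solution and comparison fields built from the control problem; it does not address games, recursive payoffs or boundaries. The theory of path-dependent equations \cite{EZ,RTZ,TZ} covers degenerate Isaacs equations, but needs coefficients that are continuous in the path. For games with reflection, Buckdahn, Li and Li \cite{BLL} give an existence theorem in every dimension. Their comparison theorem \cite[Theorem 6.1]{BLL} assumes a one-dimensional uncontrolled state, a deterministic diffusion coefficient with an independent nondegenerate component, a linear equation, and a boundary generator independent of the solution and of the controls. It applies to bounded solutions.

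To describe the problem, let $\Theta_0,\Gamma_0$ be nonempty compact metric spaces, and let $\vec n$ be the inward unit normal of a domain $D\subset\R^d$. For controls $\theta,\gamma$ with values in $\Theta_0,\Gamma_0$, the state and the payoff are given by
\begin{align}
dX_s&=b(s,X_s,\theta_s,\gamma_s)ds+\sigma(s,X_s,\theta_s,\gamma_s)dW_s+\vec n(X_s)dK_s,\qquad X_s\in\overline D,\label{rsde}\\
-dY_s&=f(s,X_s,Y_s,Z_s,\theta_s,\gamma_s)ds+g(s,X_s,Y_s,\theta_s,\gamma_s)dK_s-Z_sdW_s,\qquad Y_T=\Phi(X_T),\notag
\end{align}
where $K$ is nondecreasing and grows only when $X\in\partial D$. For a random field with $du=\mathfrak d_tu\,dt+\mathfrak d_\omega u\,dW$, put
\begin{align*}
\mathcal Lu&:=\mathfrak d_tu+\tr\Big(\frac12\sigma\sigma^*D^2u+\sigma(D\mathfrak d_\omega u)^*\Big)+\langle b,Du\rangle+f(t,x,u,\mathfrak d_\omega u+\sigma^*Du,\theta,\gamma),\\
\mathcal Bu&:=\partial_{\vec n}u+g(t,x,u,\theta,\gamma).
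\end{align*}
Let $\Val$ stand for $\max_{\theta\in\Theta_0}\min_{\gamma\in\Gamma_0}$ or for $\min_{\gamma\in\Gamma_0}\max_{\theta\in\Theta_0}$. The lower and the upper stochastic HJBI equations of \cite{BLL} are, respectively, these two instances of
\begin{equation}\label{hjbi}
\left\{\begin{aligned}
&\Val\mathcal Lu=0&&\text{in }[0,T)\times D,\\
&\Val[\mathcal Lu\vee\mathcal Bu]\ge0\ge\Val[\mathcal Lu\wedge\mathcal Bu]&&\text{on }[0,T)\times\partial D,\\
&u(T,\cdot)=\Phi&&\text{on }\overline D.
\end{aligned}\right.
\end{equation}

The natural question is whether comparison holds under the assumptions of the existence theorem, with no further hypothesis. We keep the notion of solution of \cite{BLL} and show that the answer is negative, but that the only obstruction is the dependence of $g$ on the controls at boundary points where $\sigma^*\vec n$ can vanish. Let $\fm$ be the largest oscillation of $g$ in $(\theta,\gamma)$ at such points. Theorem \ref{main} states that
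\[
u\le v+C_*\fm
\]
for all subsolutions $u$ and supersolutions $v$, and Theorem \ref{sharp} exhibits two solutions at distance $\fm/2$. When $\fm=0$ we obtain uniqueness without any of the restrictions of \cite[Theorem 6.1]{BLL} on the dimension, the dynamics or the nonlinearity, and among all square-integrable solutions. The case $D=\R^d$ is included. It removes the assumptions on $\sigma$ made for uniqueness in \cite{QZ}.

The proof does not construct smooth solutions of approximating equations. Instead, we take the essential supremum of a subsolution over all scenarios in which finitely many Wiener integrals have prescribed values. The resulting deterministic function satisfies viscosity inequalities, with the true coefficients evaluated at suitable scenarios. The logarithm of a martingale excludes the scenarios in which these integrals describe the data poorly. An entropy estimate shows that its cost in the equation is small.

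Several ingredients are borrowed. Producing test fields by optimal stopping goes back to \cite{EKTZ} and is used in \cite{Q18,QZ,BLL}. Cylindrical approximations are used in \cite{Q18,QZ,BLL}, and a different reduction to finite-dimensional viscosity theory appears in \cite{RTZ}. Our envelopes are in the spirit of the relaxed limits of \cite{BP}. The boundary correction in the doubling function is adapted from \cite[Section 7]{CIL}. Nonlinear changes of unknown are a standard way to absorb quadratic terms; see \cite{Kob}.

Section 2 contains the assumptions and definitions. Section 3 estimates the nonlinear expectations and shows that subsolutions are bounded above. Section 4 studies the envelopes. The comparison theorem and the counterexample are in Section 5, and an approximation lemma is proved in Appendix A.

\section{Preliminaries}

Let $T>0$, let $W$ be an $m$-dimensional Brownian motion on a complete probability space $(\Omega,\mathcal F,P)$, and let $(\mathcal F_t)$ be its augmented filtration. We write $E_\tau=E[\,\cdot\mid\mathcal F_\tau]$, and $\mathcal T_{\tau,\rho}$ for the set of stopping times with values in $[\tau,\rho]$. Matrices carry the Frobenius norm. For a Banach space $\mathbb B$ we use the following spaces of $\mathbb B$-valued processes:\\
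- $\mathcal S^p(\mathbb B)$: continuous adapted processes with $E\sup_t\|Y_t\|^p<\infty$;\\
- $L^p(\mathbb B)$: progressive processes with $E\int_0^T\|Y_t\|^pdt<\infty$;\\
- $L^{p,2}(\mathbb B)$: progressive processes with $E(\int_0^T\|Y_t\|^2dt)^{p/2}<\infty$.\\
The subscript loc means that the condition holds on each $[0,T_0]$ with $T_0<T$.

\begin{assumption}\label{H}
There is $L>0$ such that the following hold.\\
{\rm(i)} Either $D=\R^d$, or $D=\{\phi_D>0\}$ is a bounded domain with $\partial D=\{\phi_D=0\}$, where $\phi_D$ has a Lipschitz gradient and $|D\phi_D|=1$ on $\partial D$. In the latter case $\vec n=D\phi_D$.\\
{\rm(ii)} The coefficients $b,\sigma,f$ are predictable in $(\omega,t)$, continuous in the other variables, and $L$-Lipschitz in each of $x,y,z$. Moreover, $|b|$, $|\sigma|$ and $|f(t,x,0,0,\theta,\gamma)|$ are at most $L$.\\
{\rm(iii)} The coefficient $g$, defined for $x\in\partial D$, is adapted, continuous in $(t,x,y,\theta,\gamma)$ and $L$-Lipschitz in $y$, and $|g(t,x,0,\theta,\gamma)|\le L$.\\
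{\rm(iv)} $|\Phi|\le L$.
\end{assumption}

This assumption is in force throughout. After enlarging $L$, it follows from \cite[Assumption 4.1]{BLL} and, for $D=\R^d$, from \cite[Assumption (A1)]{QZ}.

We need two facts about a bounded $D$. First, Taylor's formula for $\phi_D$ gives a constant $c_D>0$ such that
\begin{equation}\label{ball}
\ell_x(x'):=\langle\vec n(x),x'-x\rangle+c_D|x'-x|^2\ge0,\qquad x\in\partial D,\ x'\in\overline D.
\end{equation}
Second, for any $a,a'>0$ there is $\psi\in C_b^\infty(\R^d)$ with
\begin{equation}\label{psi}
0\le\psi\le a\quad\text{on }\overline D,\qquad \partial_{\vec n}\psi\le-a'\quad\text{on }\partial D.
\end{equation}
To obtain it, cut off and mollify $\frac a4+\frac a2e^{-k\phi_D}$ with $k$ large.

From now on $\Val$ may also be $\min_\theta\max_\gamma$ or $\max_\gamma\min_\theta$. For continuous $F,F'$ on $\Theta_0\times\Gamma_0$ and continuous nondecreasing $\chi:\R\to\R$,
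\begin{equation}\label{val}
\Val F-\Val F'\le\max(F-F'),\qquad \Val\chi(F)=\chi(\Val F).
\end{equation}
We put $\bar g:=\Val g$ and $\osc g:=\max_{\theta,\gamma}g-\min_{\theta,\gamma}g$.

\begin{definition}[\cite{QZ,BLL}]
A random field $\phi\in\mathcal S^4(C_b^1(\R^d))$ belongs to $\mathcal C^3_{\mathcal F}$ if $d\phi=\mathfrak d_t\phi\,dt+\mathfrak d_\omega\phi\,dW$ on $[0,T)$, with $\mathfrak d_t\phi\in L^4_{\rm loc}(C_b^1)$ and $\mathfrak d_\omega\phi\in L^{4,2}_{\rm loc}(C_b^2)$, and if $D\phi$, $D^2\phi$, $D\mathfrak d_t\phi$, $D\mathfrak d_\omega\phi$ belong to $\mathcal S^4_{\rm loc}(C_b^1)$.
\end{definition}

Let $M,N\ge0$, let $\tau\le\rho$ be stopping times, and let $\chi\in L^2(\mathcal F_\rho)$. Given $x\in\overline D$ and controls $\theta,\gamma$, let $(X,K)$ solve \eqref{rsde} with $X_\tau=x$ and $K_\tau=0$; if $D=\R^d$, then $K=0$. Consider
\begin{equation}\label{gbsde}
Y_s=\chi+\int_s^\rho M(|Y_r|+|Z_r|)dr+\int_s^\rho N|Y_r|dK_r-\int_s^\rho Z_rdW_r,\qquad \tau\le s\le\rho,
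\end{equation}
and set $\overline{\mathcal E}^{M,N}_{\tau,\rho}[\chi]:=\esssup_{x,\theta,\gamma}Y_\tau$.

\begin{definition}\label{visc}
Let $u\in\mathcal S^2(C_b(\overline D))$ and $\phi\in\mathcal C^3_{\mathcal F}$. Let $\tau$ be a stopping time, $\Omega_\tau\in\mathcal F_\tau$ an event of positive probability, and $\xi$ an $\mathcal F_\tau$-measurable point of $\overline D$. We say that $\phi$ $(M,N)$-touches $u$ from above at $(\tau,\xi)$ on $\Omega_\tau$ if there is a stopping time $\hat\tau$ with $\tau<\hat\tau\le T$ such that, on $\Omega_\tau$,
\[
\phi(\tau,\xi)=u(\tau,\xi),\qquad
\overline{\mathcal E}^{M,N}_{\tau,\rho}\Big[\sup_{x\in\overline D}(u-\phi)(\rho,x)\Big]\le0\quad\text{for all }\rho\in\mathcal T_{\tau,\hat\tau}.
\]
The field $u$ is a viscosity subsolution of \eqref{hjbi} if $u(T,\cdot)\le\Phi$ and, for some $M,N\ge0$, every such $\phi$ satisfies, a.s. on $\Omega_\tau$,
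\begin{equation}\label{sub}
\begin{aligned}
\esslimsup_{(s,x)\to(\tau^+,\xi),\ x\in D}\Val\mathcal L\phi(s,x)&\ge0&&\text{if }\xi\in D,\\
\esslimsup_{(s,x)\to(\tau^+,\xi),\ x\in\partial D}\Val[\mathcal L\phi\vee\mathcal B\phi](s,x)&\ge0&&\text{if }\xi\in\partial D.
\end{aligned}
\end{equation}
Supersolutions are defined by requiring $u(T,\cdot)\ge\Phi$ and replacing $u-\phi$, $\esslimsup$, $\vee$, $\ge0$ by $\phi-u$, $\essliminf$, $\wedge$, $\le0$. A viscosity solution is both a subsolution and a supersolution.
\end{definition}

\begin{remark}\label{dual}
This is \cite[Definition 4.3]{BLL}. Indeed, the test classes shrink as $M$ and $N$ increase, so it suffices to impose \eqref{sub} for one pair. For $D=\R^d$ it is the notion of \cite{QZ}. A field $v$ is a supersolution exactly when $-v$ is a subsolution for the data $-f(t,x,-y,-z,\cdot)$, $-g(t,x,-y,\cdot)$, $-\Phi$ and the operator $F\mapsto-\Val(-F)$. We therefore state auxiliary results for subsolutions only.
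\end{remark}

We shall use two classical theorems. The first is the existence of an optimal stopping time \cite[Theorem D.12]{KS}. The two inequalities in its statement follow from optimality by pasting.

\begin{theorem}\label{stop}
Let $Q\ge0$ be a continuous adapted process on $[t,S]$ with $E\sup Q<\infty$. There is $\tau\in\mathcal T_{t,S}$ such that $E_t[Q_\tau]\ge Q_t$, and $E_\tau[Q_\rho]\le Q_\tau$ for all $\rho\in\mathcal T_{\tau,S}$.
\end{theorem}

The second is \cite[Theorem 3.2]{CIL}, combined with the definition of the closed semijets. For a function $U$ on a closed set $\mathcal O\subset\R^n$, we write $(q,A)\in J^{2,+}U(\x)$ if
\[
U(\x')\le U(\x)+\langle q,\x'-\x\rangle+\tfrac12\langle A(\x'-\x),\x'-\x\rangle+o(|\x'-\x|^2),\qquad \mathcal O\ni\x'\to\x,
\]
and we put $J^{2,-}U=-J^{2,+}(-U)$.

\begin{theorem}\label{sums}
Let $U$ and $-U'$ be real upper semicontinuous functions on $\mathcal O$, let $\Psi\in C^2(\R^{2n})$, and let $(\x,\x')$ maximize $U(\x)-U'(\x')-\Psi(\x,\x')$. For each $\eps>0$ there are $\x_\eps,\x'_\eps\in\mathcal O$, $(q,A)\in J^{2,+}U(\x_\eps)$ and $(q',A')\in J^{2,-}U'(\x'_\eps)$ such that $(\x_\eps,\x'_\eps,U(\x_\eps),U'(\x'_\eps),(q,-q'))$ is within $\eps$ of $(\x,\x',U(\x),U'(\x'),D\Psi(\x,\x'))$, and
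\[
\operatorname{diag}(A,-A')\le D^2\Psi(\x,\x')+\eps\,\mathrm{Id}.
\]
\end{theorem}

Finally, let $\mathbb B$ be a separable Banach space with a dense subspace $\mathbb B_0$. We call a process \emph{cylindrical} if it is a finite sum $\sum_iF_i(t,\Xi_t)\mathbf b_i$, where $\mathbf b_i\in\mathbb B_0$, $F_i\in C_b^\infty$, and
\begin{equation}\label{xi}
\Xi_t=\int_0^th(s)dW_s,\qquad h\in C^\infty([0,T];\R^{k\times m})\text{ deterministic},\quad k\ge1.
\end{equation}

\begin{lemma}\label{approx}
Every continuous adapted $\mathbb B$-valued process is a limit of cylindrical processes, uniformly on $[0,T]$ in probability. Every bounded predictable $\mathbb B$-valued process is a limit of cylindrical processes in $dt\otimes dP$-measure.
\end{lemma}

The proof is in Appendix A.

\section{Estimates for RSDEs and nonlinear expectations}

We first dominate $\overline{\mathcal E}^{M,N}$ by an exponential moment under $P$. This will allow us to use ordinary optimal stopping for all values of $M$ and $N$.

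\begin{lemma}\label{K}
Let $K$ be as in \eqref{gbsde}, and let $\rho\in\mathcal T_{\tau,T}$ and $a>0$. Uniformly in $\tau,\rho,x$ and the controls,
\[
E_\rho\big[e^{a(K_T-K_\rho)}\big]\le C_a,\qquad E_\tau[K_\rho^2]\le C\,E_\tau[\rho-\tau].
\]
\end{lemma}

\begin{proof}
We may assume that $D$ is bounded. Take $\psi$ from \eqref{psi} with $\partial_{\vec n}\psi\le-1$. By It\^o's formula,
\begin{equation}\label{itok}
K_s-K_r\le\psi(X_r)-\psi(X_s)+C(s-r)+\int_r^s(D\psi)^*\sigma\,dW,\qquad \tau\le r\le s.
\end{equation}
Since $\psi$ and the integrand are bounded, the first estimate follows. Next, apply It\^o's formula to $e^{2c_D\psi(X_s)}|X_s-x|^2$. The drift is bounded, and the $dK$-term is nonpositive by \eqref{ball}. Hence $E_\tau|X_\rho-x|^2\le CE_\tau[\rho-\tau]$. Squaring \eqref{itok} on $[\tau,\rho]$ gives the second estimate.
\end{proof}

\begin{proposition}\label{entropy}
For all $M,N\ge0$ there is $C_0>0$ such that, for all $\kappa>0$, all stopping times $\tau\le\rho$ and all bounded $\mathcal F_\rho$-measurable $\chi$,
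\[
\overline{\mathcal E}^{M,N}_{\tau,\rho}[\chi]\le\frac1\kappa E_\tau\big[e^{\kappa\chi}-1+C_0(\rho-\tau)\big].
\]
\end{proposition}

\begin{proof}
Fix $(x,\theta,\gamma)$. Linearizing \eqref{gbsde} gives $Y_\tau=E_\tau[\Lambda_\rho\chi]$, where
\[
d\Lambda=\Lambda(a^1ds+a^2dK+a^3dW),\qquad\Lambda_\tau=1,\qquad |a^1|,|a^3|\le M,\quad|a^2|\le N.
\]
Let $\rho'$ be the first time at which $\Lambda=2$, capped at $\rho$. By Lemma \ref{K},
\[
E_\tau[(\Lambda_{\rho'}-1)^2]\le CE_\tau[\rho-\tau+K_\rho^2]\le CE_\tau[\rho-\tau].
\]
On $\{\rho'<\rho\}$, the exponential estimate of Lemma \ref{K} gives $E_{\rho'}[(\Lambda_\rho-1)^2]\le C=C(\Lambda_{\rho'}-1)^2$. Thus $E_\tau[(\Lambda_\rho-1)^2]\le C_0E_\tau[\rho-\tau]$, with $C_0$ independent of $(x,\theta,\gamma)$. It remains to use, with $r=\kappa\chi$, the inequalities
\[
\Lambda r\le e^r+\Lambda\log\Lambda-\Lambda\le e^r-1+(\Lambda-1)^2,\qquad \Lambda>0.\qedhere
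\]
\end{proof}

For a subsolution with parameters $(M,N)$, put $C_1:=3C_0$.

\begin{lemma}\label{contact}
Let $u$ be a subsolution, $\phi\in\mathcal C^3_{\mathcal F}$, $\kappa>0$ and $R_s:=\sup_{\overline D}(u-\phi)(s,\cdot)$. Let $\tau\le\hat\tau$ be stopping times, and let $\Omega_\tau\in\mathcal F_\tau$ have positive probability. Suppose that, on $\Omega_\tau$, we have $\tau<\hat\tau$, the supremum $R_\tau$ is bounded and attained at an $\mathcal F_\tau$-measurable point $\xi$, and
\begin{equation}\label{expo}
E_\tau\big[e^{\kappa(R_\rho-R_\tau)}\big]\le1,\qquad\rho\in\mathcal T_{\tau,\hat\tau}.
\end{equation}
Then $\phi^\sharp(s,x):=\phi(s,x)+R_\tau+C_1(s-\tau)/\kappa$, $s\ge\tau$, satisfies \eqref{sub} a.s. on $\Omega_\tau$.
\end{lemma}

\begin{proof}
It suffices to work on $\Omega_\tau\cap\{\tau<T_0\}$ for each $T_0<T$. Replacing $\tau$ by $\tau\wedge T_0$, and $\hat\tau$ by $T$ outside this event, we may assume $\tau<\hat\tau$ everywhere. Decrease $\hat\tau$ so that $\kappa|R_s-R_\tau|\le\frac12$ and $C_1(s-\tau)\le\frac12$ on $[\tau,\hat\tau]$. As in \cite[Lemma 6.4]{BLL}, extend $\phi^\sharp$ to all times by
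\[
\phi^\sharp(s,x)=\phi(s,x)+C_1s/\kappa+E_s\big[(R_\tau-C_1\tau/\kappa)\mathbf 1_{\Omega_\tau}\big].
\]
The martingale is bounded, independent of $x$ and constant after $\tau$, so $\phi^\sharp\in\mathcal C^3_{\mathcal F}$.

On $\Omega_\tau$ we have $\phi^\sharp(\tau,\xi)=u(\tau,\xi)$. For $\rho\in\mathcal T_{\tau,\hat\tau}$, the variable $\chi:=\sup_{\overline D}(u-\phi^\sharp)(\rho,\cdot)$ equals $R_\rho-R_\tau-C_1(\rho-\tau)/\kappa$ there, and $\kappa\chi\ge-1$. The mean value theorem gives
\[
e^{\kappa\chi}\le e^{\kappa(R_\rho-R_\tau)}-e^{-1}C_1(\rho-\tau)\le e^{\kappa(R_\rho-R_\tau)}-C_0(\rho-\tau).
\]
Apply Proposition \ref{entropy} to $\chi\mathbf 1_{\Omega_\tau}$ and use \eqref{expo}. This yields $\overline{\mathcal E}^{M,N}_{\tau,\rho}[\chi]\le0$ on $\Omega_\tau$, so $\phi^\sharp$ touches $u$ from above.
\end{proof}

\begin{proposition}\label{bounded}
Every viscosity subsolution is bounded above by a deterministic constant.
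\end{proposition}

\begin{proof}
If $D$ is bounded, let $\varpi=0$, and take $\psi$ from \eqref{psi} with $\psi\le1/20$ and $\partial_{\vec n}\psi\le-4L$. If $D=\R^d$, let $\psi=0$ and $\varpi(s,x)=ae^{\lambda(T-s)}\sqrt{1+|x|^2}$, where $a>0$. The constant $\lambda$ is chosen below and depends only on $L,\psi,d,C_1$.

Suppose that $u(S,\cdot)\le C'$ for a deterministic $S\le T$. We bound $u$ on $J:=[(S-\frac1{20\lambda})^+,S]$; finitely many repetitions, starting from $S=T$, then prove the proposition. For $j\ge0$ put $r_j=2^j\max(1,10C')$ and, on $J$,
\begin{gather*}
\phi^j=\varpi+r_j\big(\psi+\lambda(S-s)\big),\qquad R^j_s=\sup_{\overline D}(u-\phi^j)(s,\cdot),\\
Q^j=r_j^2\big(e^{(R^j/r_j)\wedge1}-e^{0.1}\big)^+,\qquad Q=\sup_jQ^j.
\end{gather*}
Then $0\le\phi^j-\varpi\le r_j/10$, and $Q^j_s=0$ unless $r_j<10\|u(s)\|_\infty$. So $Q$ is continuous, $E\sup Q<\infty$ and $Q_S=0$. If $R^j\ge r_j$, then $R^{j+1}\ge0.45\,r_{j+1}$, and $Q^{j+1}>Q^j$ because $4(e^{0.45}-e^{0.1})>e-e^{0.1}$. Therefore $Q=Q^j>0$ implies $r_j/10<R^j<r_j$.

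Assume that $P(Q_t>0)>0$ for some $t\in J$, and take $\tau$ from Theorem \ref{stop}. For some $j$ and $n$, the event $\Omega_\tau=\{Q_\tau=Q^j_\tau>0,\ \|u(\tau)\|_\infty<n\}$ has positive probability, and $\tau<S$ on it. Let $\hat\tau$ be the first time after $\tau$ at which $R^j\notin(r_j/10,r_j)$ or $\|u\|_\infty\ge n$, capped at $S$. The inequality $E_\tau[Q^j_\rho]\le Q^j_\tau$ on $\Omega_\tau$ gives \eqref{expo} for $R^j$, with $\kappa=1/r_j$.

If $D=\R^d$, only points with $\varpi<n$ contribute to $R^j$ on $[\tau,\hat\tau]$. We may thus modify $\varpi$ for large $|x|$, so that $\phi^j\in\mathcal C^3_{\mathcal F}$, without changing $R^j$ there. In both cases the supremum is attained at a measurable point $\xi$, and Lemma \ref{contact} applies. Near $(\tau,\xi)$ we have $|\phi^\sharp|\le\varpi+2r_j$. Hence, for all controls,
\[
\mathcal L\phi^\sharp\le(C+C_1-\lambda)(\varpi+r_j),\qquad\mathcal B\phi^\sharp\le-4Lr_j+L(1+2r_j)\le-L,
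\]
where $C$ depends only on $L,\psi,d$. With $\lambda=C+C_1+1$ this contradicts \eqref{sub}. So $Q=0$, and $u\le\varpi+r_0/5$ on $J$. Finally let $a\downarrow0$.
\end{proof}

\section{Deterministic envelopes of viscosity subsolutions}

In this section we fix a subsolution $u$, a process $\Xi$ as in \eqref{xi}, constants $\kappa,c>0$, a bounded continuous martingale $\mathscr M\ge1$, and a bounded predictable process $\dot I\ge0$. Put
\[
\mathcal Y_t=\frac1\kappa\log\mathscr M_t,\qquad I_t=\int_0^t\dot I_sds,\qquad\tilde u=u-\mathcal Y+I.
\]
Points of $\mathcal O:=[0,T]\times\R^k\times\overline D$ are written $\x=(t,\zeta,x)$. For a relatively open set $O\subset\mathcal O$, let
\[
S(O):=\esssup_\omega\ \sup\{\tilde u(t,x,\omega):(t,\Xi_t(\omega),x)\in O\},\qquad\sup\varnothing=-\infty.
\]
By continuity, the inner supremum may be taken over a fixed countable set of points $(t,x)$. The \emph{envelope} of $\tilde u$ is the deterministic function
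\[
\bar u(\x):=(-c)\vee\inf_{O\ni\x}S(O).
\]
We call $(s,\bar x,\omega)$ an \emph{$\eps$-sample} of $\x$ if
\[
|(s,\Xi_s(\omega),\bar x)-\x|+|\tilde u(s,\bar x,\omega)-\bar u(\x)|<\eps.
\]

\begin{lemma}\label{env}
{\rm(i)} The function $\bar u$ is bounded and upper semicontinuous. Almost surely, $\tilde u(t,x)\le\bar u(t,\Xi_t,x)$ for all $(t,x)$.\\
{\rm(ii)} If $\bar u(\x)>-c$ and $\eps>0$, there is a deterministic $(s,\bar x)$ such that $(s,\bar x,\omega)$ is an $\eps$-sample of $\x$ with positive probability.
\end{lemma}

\begin{proof}
Boundedness comes from Proposition \ref{bounded}, and semicontinuity from the definition. Outside one null set, the inner supremum is at most $S(O)$ for every $O$ in a countable base, which proves (i). For (ii), choose a neighbourhood $O$ of $\x$ of diameter less than $\eps/2$ with $\bar u(\x)\le S(O)<\bar u(\x)+\eps/2$, and use the countable set of points $(t,x)$.
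\end{proof}

Every sample produced below has $\omega$ in a set of positive probability of admissible choices, so it can be taken outside any given null set. At a sample $(s,\bar x,\omega)$, evaluate all coefficients at $(s,\bar x,\omega,\theta,\gamma)$. For $q=(q_t,q_\zeta,q_x)\in\R^{1+k+d}$ and a symmetric matrix $A$, put
\begin{gather*}
\beta=\begin{pmatrix}1\\0\\b\end{pmatrix},\qquad\Sigma=\begin{pmatrix}0\\h(s)\\\sigma\end{pmatrix},\\
\mathcal H(q,A)=\langle\beta,q\rangle+\tfrac12\tr(\Sigma^*A\Sigma)+f(s,\bar x,u(s,\bar x),\Sigma^*q,\theta,\gamma),\\
\mathcal N(q)=\langle q_x,\vec n(\bar x)\rangle+g(s,\bar x,u(s,\bar x),\theta,\gamma).
\end{gather*}
If $\bar x\in D$, we set $\mathcal N(q)=-\infty$.

\begin{proposition}\label{jet}
Let $\x=(t,\zeta,x)$ satisfy $t<T$ and $\bar u(\x)>-c$, and let $(q,A)\in J^{2,+}\bar u(\x)$. For each $\eps>0$ there is an $\eps$-sample of $\x$ at which
\[
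\Val\big[(\mathcal H(q,A)-\dot I_s+C_1/\kappa)\vee\mathcal N(q)\big]\ge-\eps.
\]
\end{proposition}

\begin{proof}
Let $\eps_1>0$. Glue the quadratic polynomial with value $\bar u(\x)$, gradient $q$ and Hessian $A+4\eps_1\mathrm{Id}$ at $\x$ to a large constant. This gives $\varphi\in C_b^\infty(\R^{1+k+d})$ with the same value and derivatives at $\x$, and with
\begin{equation}\label{strict}
(\bar u-\varphi)(\x')\le-\min(\eps_1|\x'-\x|^2,1),\qquad\x'\in\mathcal O.
\end{equation}
The field $\phi(s,x')=\varphi(s,\Xi_s,x')-I_s$ belongs to $\mathcal C^3_{\mathcal F}$. Let $R_s=\sup_{\overline D}(u-\phi)(s,\cdot)$. Since $u-\phi=\tilde u-\varphi+\mathcal Y$, Lemma \ref{env}(i) gives $R\le\mathcal Y$. In particular $e^{\kappa R}$ is bounded.

Let $\eps_2\in(0,1)$. By Lemma \ref{env}(ii), there is a deterministic $t_1$ such that $\Omega_1=\{R_{t_1}>\mathcal Y_{t_1}-\eps_2\}$ has positive probability. Apply Theorem \ref{stop} to $e^{\kappa R}$ on $[t_1,T]$. The resulting $\tau$ satisfies \eqref{expo} with $\hat\tau=T$, and
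\[
E[\mathbf 1_{\Omega_1}e^{\kappa R_\tau}]\ge E[\mathbf 1_{\Omega_1}e^{\kappa R_{t_1}}]>e^{-\kappa\eps_2}E[\mathbf 1_{\Omega_1}\mathscr M_{t_1}]=e^{-\kappa\eps_2}E[\mathbf 1_{\Omega_1}\mathscr M_\tau].
\]
So $\Omega_\tau=\{R_\tau>\mathcal Y_\tau-\eps_2\}$ has positive probability. On this event $R_\tau$ is bounded. By \eqref{strict}, it is attained at a point $\xi$, which can be chosen measurably, and
\[
|(\tau,\Xi_\tau,\xi)-\x|^2<\eps_2/\eps_1,\qquad|\tilde u(\tau,\xi)-\varphi(\tau,\Xi_\tau,\xi)|<\eps_2.
\]
For small $\eps_2$ we have $\tau<T$ on $\Omega_\tau$, so Lemma \ref{contact} applies. For a.e. $\omega\in\Omega_\tau$, it provides points $(s,\bar x)$ arbitrarily close to $(\tau,\xi)$ at which $\Val[\mathcal L\phi^\sharp\vee\mathcal B\phi^\sharp]\ge-\eps/2$, where $\mathcal B\phi^\sharp=-\infty$ in $D$. By It\^o's formula, with the derivatives of $\varphi$ taken at $(s,\Xi_s,\bar x)$,
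\[
\mathcal L\phi^\sharp=\langle\beta,D\varphi\rangle+\tfrac12\tr(\Sigma^*D^2\varphi\,\Sigma)+f(s,\bar x,\phi^\sharp,\Sigma^*D\varphi,\theta,\gamma)-\dot I_s+C_1/\kappa.
\]
Moreover, $(\phi^\sharp-u)(s,\bar x)\to0$ as $(s,\bar x)\to(\tau,\xi)$. Recall that $\beta,\Sigma$ are bounded and that $f,g$ are Lipschitz in $(y,z)$. The assertion follows on choosing first $\eps_1$ small, then $\eps_2$ small, and then $(s,\bar x)$ close to $(\tau,\xi)$.
\end{proof}

In Proposition \ref{jet}, the interior and boundary expressions stand under the same operator $\Val$. We now separate them. For $x\in\partial D$ and $\varsigma>0$, put
\[
\nu(t,x):=\min_{\theta,\gamma}|\sigma^*(t,x,\theta,\gamma)\vec n(x)|,\qquad
\fm_\varsigma(t,x,y):=\mathbf 1_{\{\nu(t,x)<\varsigma\}}\osc g(t,x,y).
\]

\begin{proposition}\label{split}
In the situation of Proposition \ref{jet}, for all $\eps,\varsigma>0$ there is an $\eps$-sample of $\x$ at which either
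\[
\Val\mathcal H(q,A)\ge\dot I_s-C_1/\kappa-\eps,
\]
or $\bar x\in\partial D$ and
\[
\langle q_x,\vec n(\bar x)\rangle+\bar g(s,\bar x,u(s,\bar x))\ge-\fm_\varsigma(s,\bar x,u(s,\bar x))-\eps.
\]
\end{proposition}

\begin{proof}
If $x\in D$, sufficiently close samples are interior, and there is nothing more to prove. Let $x\in\partial D$ and $\eps_1,a>0$. By \eqref{ball}, the function $\eps_1\ell_x-\frac a2\ell_x^2$ vanishes at $x$ and is nonnegative in $\overline D$ near $x$. Adding its derivatives at $x$ to $(q,A)$ gives another element $(q^1,A^1)$ of $J^{2,+}\bar u(\x)$. At every sample,
\[
\mathcal H(q^1,A^1)\le\mathcal H(q,A)+C\eps_1-\tfrac a2|\sigma^*\vec n(x)|^2,\qquad\mathcal N(q^1)\le\mathcal N(q)+\eps_1,
\]
where $C$ depends only on $L$ and $c_D$.

On the $1$-samples of $\x$, the values $u(s,\bar x)$ are bounded, and so is $\mathcal H(q,A)$. Take $\eps_1<1$, and choose $a$ so that $\mathcal H(q,A)+C+C_1/\kappa-a\varsigma^2/8\le-1$ on these samples. Apply Proposition \ref{jet} to $(q^1,A^1)$ with a precision $\eps_2\le\eps_1$, so small that $L|\vec n(\bar x)-\vec n(x)|\le\varsigma/2$ if $\bar x\in\partial D$. There are three cases.

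If $\bar x\in D$, we obtain the first alternative with error $(C+1)\eps_1$.

If $\bar x\in\partial D$ and $\nu(s,\bar x)\ge\varsigma$, the interior expression is at most $-1$ for all controls. By \eqref{val}, $\Val\mathcal N(q)\ge-2\eps_1$.

If $\bar x\in\partial D$ and $\nu(s,\bar x)<\varsigma$, then $\mathcal N(q)\le\Val\mathcal N(q)+\fm_\varsigma$ for all controls. The right-hand side does not depend on the controls, so \eqref{val} gives
\[
\big(\Val\mathcal H(q,A)-\dot I_s+C_1/\kappa+C\eps_1\big)\vee\big(\Val\mathcal N(q)+\fm_\varsigma+\eps_1\big)\ge-\eps_1.
\]
In each case it remains to take $\eps_1$ small.
\end{proof}

\section{The uniqueness result}

\subsection{The main result}

For a given $\omega$, call $(t,x)\in[0,T]\times\partial D$ \emph{characteristic} if $\nu(t_j,x)\to0$ for some sequence $t_j\to t$, possibly constant. If $\sigma$ is continuous in time, as in \cite{BLL}, this means that $\sigma^*(t,x,\theta,\gamma)\vec n(x)=0$ for some $(\theta,\gamma)$. Let $\fm\in[0,\infty]$ be the least constant such that, almost surely,
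\[
\osc g(t,x,y)\le\fm\qquad\text{for all characteristic }(t,x)\text{ and all }y\in\R.
\]

\begin{theorem}\label{main}
Suppose Assumption \ref{H} holds. There is a constant $C_*$, depending only on $L,T,D$, such that every viscosity subsolution $u$ and every viscosity supersolution $v$ of \eqref{hjbi} satisfy
\[
u\le v+C_*\fm\quad\text{on }[0,T]\times\overline D,\quad P\text{-a.s.}
\]
If $\fm=0$, then $u\le v$, and \eqref{hjbi} has at most one viscosity solution in $\mathcal S^2(C_b(\overline D))$. This is the case whenever one of the following holds:\\
{\rm(a)} $g$ does not depend on $(\theta,\gamma)$;\\
{\rm(b)} almost surely, no boundary point is characteristic;\\
{\rm(c)} $D=\R^d$.
\end{theorem}

The parameters $(M,N)$ of $u$ and $v$ are arbitrary and need not agree. Case (a) contains \cite[Theorem 6.1]{BLL}.

The lower and upper value functions $V$ and $U$ of the game are viscosity solutions of the lower and upper equations, respectively. This is stated in \cite[Section 5]{BLL} under Assumption 4.1 of that paper and, for $D=\R^d$, in \cite[Section 5]{QZ} under Assumption (A1). We use these existence results only in the following corollary.

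\begin{corollary}
Suppose that \cite[Assumption 4.1]{BLL} holds with $g$ independent of the controls, or that $D=\R^d$ and \cite[Assumption (A1)]{QZ} holds. Then $V$ and $U$ are the unique viscosity solutions of their equations, and $V\le U$. If the lower and upper Hamiltonians coincide, then $V=U$, so the game has a value.
\end{corollary}

\begin{proof}
Since $\max\min\le\min\max$, the field $V$ is a subsolution of the upper equation. If the Hamiltonians coincide, so do the boundary conditions, by \eqref{val}. Theorem \ref{main} gives all the assertions.
\end{proof}

\subsection{Proof of the comparison theorem}

We may assume $\fm<\infty$. By Proposition \ref{bounded} and Remark \ref{dual}, $u\le C_2$ and $v\ge-C_2$ for some $C_2\ge1$. Put $c=C_2+2$, and use the same $C_1$ for $u$ and $-v$.

\medskip
\noindent\textbf{Step 1.} A barrier.

If $D$ is bounded, take $\psi$ from \eqref{psi} with $\psi\le1$ and $\partial_{\vec n}\psi\le-(2L+1)$. If $D=\R^d$, take $\psi=\sqrt{1+|x|^2}$. Choose $\lambda>0$, depending only on $L$ and $D$, so that $w_0=e^{\lambda(T-t)+\psi(x)}$ satisfies
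\begin{equation}\label{barrier}
\partial_tw_0+(L+L^2)|Dw_0|+\tfrac12L^2|D^2w_0|+Lw_0\le-w_0.
\end{equation}
Let $\delta:=\esssup_\omega\sup_{t,x}(u-v)/(2w_0)$. It suffices to prove $\delta\le\fm$; the theorem then holds with $C_*=2e^{\lambda T+1}$.

Suppose $\delta>\fm$, and put $w=\delta w_0\ge\delta$. Then $u-v\le2w$ a.s. Since also $u-v\le2C_2$, the event
\[
\Omega_\eta:=\Big\{\sup_{t,x}(u-v-2w)>-\eta\Big\}
\]
has positive probability for each $\eta>0$. Let $\mathcal K=\overline D$ if $D$ is bounded. Otherwise let $\mathcal K$ be a closed ball containing all points within distance $1$ of $\{\delta e^\psi\le2C_2+1\}$.

From now on $\eta>0$ is small. The letter $C$ denotes constants that may depend on $u$, $v$ and the data, but not on $\eta$ or on any later choice.

\medskip
\noindent\textbf{Step 2.} Approximations and envelopes.

Put $\kappa=1/\eta$ and $\mathfrak a=e^{(2C_2+3)/\eta}$. We define five predictable sets $B_i\subset[0,T]\times\Omega$. The projection of each on $\Omega$ will have probability at most $P(\Omega_\eta)/(6\mathfrak a)$.

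Let $G(t,x):=\bar g(t,x,v(t,x))\vec n(x)$ for $x\in\partial D$. The pair $(v,G)$ is a continuous adapted process in $C(\mathcal K)\times C(\partial D;\R^d)$. Lemma \ref{approx} gives a process $\Xi^1$ of the form \eqref{xi} and deterministic functions $\hat v,\hat G\in C_b^\infty$ such that
\[
B_1:=\Big\{\sup_{\mathcal K}|v(t,\cdot)-\hat v(t,\Xi^1_t,\cdot)|+\sup_{\partial D}|G(t,\cdot)-\hat G(t,\Xi^1_t,\cdot)|>\eta\Big\}
\]
has a projection of the required size. If $D=\R^d$, take $\hat G=0$.

Next, for small $\varsigma>0$ the same is true of
\begin{align*}
B_2&:=\Big\{t>T-\varsigma,\ \sup_{\mathcal K}(u-v)(t,\cdot)>\eta\Big\},\\
B_3&:=\{\fm_\varsigma(t,x,y)>\fm+\eta\text{ for some }x\in\partial D,\ |y|\le c\}.
\end{align*}
For $B_2$ this follows from continuity and $u(T)\le v(T)$. If $\omega$ belongs to the projection of $B_3$ for every $\varsigma$, compactness produces a characteristic point at which $\osc g\ge\fm+\eta$. Such $\omega$ form a null set.

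The symbol $C_\eta$ will denote constants that may also depend on $\eta$, $\hat v$, $\hat G$ and the integrand of $\Xi^1$, but on no later choice. Choose $\mu\ge\eta^{-2}$ and $\widehat C>0$ so that
\begin{equation}\label{mu}
C_\eta\mu^{-1/2}\le\eta,\qquad C_\eta\mu\le\widehat C
\end{equation}
for each of the finitely many constants $C_\eta$ occurring in Steps 3--5.

Only now do we approximate the interior coefficients. Consider
\[
\mathbf c_t:=\big(b,\ \sigma,\ f/(1+|z|)^{3/2}\big)(t,\cdot).
\]
This is a predictable process, bounded by $C$, with values in the separable space of continuous functions on $\mathcal K\times[-c,c]\times(\R^m\cup\{\infty\})\times\Theta_0\times\Gamma_0$. By Lemma \ref{approx}, there is a cylindrical process $\hat{\mathbf c}(t,\Xi_t)$ such that, with $e_t:=\|\mathbf c_t-\hat{\mathbf c}(t,\Xi_t)\|\wedge1$, the set
\[
B_4:=\Big\{2\widehat C\int_0^te_sds\ge\eta\Big\}
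\]
has a projection of the required size. Adding coordinates, we may assume that $\Xi^1$ is part of $\Xi$. We regard $\hat v$ and $\hat G$ as functions of $\x=(t,\zeta,x)$. Finally let $B_5:=\{|\Xi_t|>r\}$, with $r$ large.

Let $B=\bigcup_iB_i$, let $\Omega_B$ be its projection, and let $p_t=P(\Omega_B\mid\mathcal F_t)$. The projection of $B\cap([0,s]\times\Omega)$ belongs to $\mathcal F_s$ and is contained in $\Omega_B$. By continuity of $p$, outside a null set we have $p_t(\omega)=1$ whenever $(t,\omega)\in B$. Define
\[
\mathscr M=1+\mathfrak ap,\qquad\mathcal Y=\eta\log\mathscr M,\qquad\dot I_t=2\widehat Ce_t\mathbf 1_{B_4^c}.
\]
Then $0\le I\le\eta$, and $\mathcal Y>2C_2+3$ on $B$. By Doob's inequality,
\[
P\Big(\sup_tp_t>1/\mathfrak a\Big)\le\mathfrak aP(\Omega_B)<P(\Omega_\eta).
\]
Hence $\sup_t\mathcal Y_t\le\eta$ on a subset of $\Omega_\eta$ of positive probability.

Let $\bar u$ be the envelope of $\tilde u=u-\mathcal Y+I$. Put $\tilde v=v+\mathcal Y-I$, and let $-\underline v$ be the envelope of $-\tilde v$. We have $-c\le\bar u\le C_2+\eta$ and $-C_2-\eta\le\underline v\le c$. All samples are taken outside the null sets met so far.

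\medskip
\noindent\textbf{Step 3.} Doubling of variables.

Put $\mathcal U=\bar u+\frac\eta2\bar u^2$. The quadratic term will absorb the approximation error of $f$ for large $|z|$. For $\alpha\ge1$ define
\begin{align*}
\Pi(\x,\x')&=\frac\mu2|x-x'|^2-\langle\hat G(\x'),x-x'\rangle+\frac\alpha2\big(|t-t'|^2+|\zeta-\zeta'|^2\big),\\
F_\alpha(\x,\x')&=\mathcal U(\x)-\underline v(\x')-w(t,x)-w(t',x')-\Pi(\x,\x').
\end{align*}
By Lemma \ref{env}(i) and Step 2, $F_\alpha\ge-3\eta$ at some point of the diagonal. At any point where $F_\alpha\ge-3\eta$, Young's inequality and \eqref{mu} give, with $\Delta:=|x-x'|$,
\begin{equation}\label{low}
\bar u(\x)-\underline v(\x')\ge w(t,x)+w(t',x')+\frac\mu4\Delta^2-C\eta.
\end{equation}
For small $\eta$ it follows that $\bar u(\x)\ge-C_2-1$, $\underline v(\x')\le C_2+1$, $w(t,x)+w(t',x')\le2C_2+1$ and $\Delta\le C\mu^{-1/2}$. In particular $C_\eta\Delta\le C\eta$.

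By Lemma \ref{env}(ii), $\x$ has $\eps$-samples for $\bar u$, and $\x'$ has $\eps$-samples for $-\underline v$. Let $\eps\le\frac12$. At a sample $(s,\bar x,\omega)$ of $\x$ we have $\mathcal Y_s=u+I-\tilde u<2C_2+3$, so $(s,\omega)\notin B$. Moreover $\bar x\in\mathcal K$ and $|u(s,\bar x)|\le c$. The same holds at a sample $(s',\bar x',\omega')$ of $\x'$, with $v$ in place of $u$. Avoiding $B_5$ forces $|\zeta|,|\zeta'|\le r$. So $\{F_\alpha\ge-3\eta\}$ is compact, and $F_\alpha$ attains its maximum at a point $(\x,\x')$ depending on $\alpha$. The maxima decrease in $\alpha$ and are bounded below. Therefore
\begin{equation}\label{alpha}
\frac\alpha4\big(|t-t'|^2+|\zeta-\zeta'|^2\big)\le\max F_{\alpha/2}-\max F_\alpha\longrightarrow0\qquad(\alpha\to\infty).
\end{equation}

Below, $o(1)$ denotes quantities that tend to $0$ when first $\eps\to0$ and then $\alpha\to\infty$, uniformly in the samples and the controls. Write
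\[
u_*=u(s,\bar x,\omega),\qquad v_*=v(s',\bar x',\omega'),\qquad w_*=w(t,x).
\]
Both samples avoid $B_1$, so
\begin{equation}\label{vclose}
|v(s,\bar x,\omega)-v_*|+|w(t',x')-w_*|\le C\eta+o(1).
\end{equation}
Together with $u-v\le2w$, this gives $u_*-v_*\le2w_*+C\eta+o(1)$. On the other hand, $u\ge\tilde u-\eta$ and $v\le\tilde v+\eta$. Comparing with \eqref{low}, we obtain
\begin{equation}\label{key}
\mu\Delta^2+|u_*-v_*-2w_*|\le C\eta+o(1).
\end{equation}
If $s>T-\varsigma$, then avoiding $B_2$ and \eqref{vclose} would give $u_*-v_*\le C\eta+o(1)$. For small $\eta$ this contradicts \eqref{key}, since $w_*\ge\delta$. Hence $t,t'<T$ for large $\alpha$.

\medskip
\noindent\textbf{Step 4.} The boundary alternatives do not occur.

Apply Theorem \ref{sums} to $\mathcal U$ and $\underline v$, with $\Psi=w(t,x)+w(t',x')+\Pi$. This gives $(q,A)\in J^{2,+}\mathcal U(\x_\eps)$ and $(q',A')\in J^{2,-}\underline v(\x'_\eps)$. With $\vartheta=1+\eta\bar u(\x_\eps)\in[\frac12,\frac32]$, the chain rule yields
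\[
(\tilde q,\tilde A):=\big(q/\vartheta,\ A/\vartheta-\eta\vartheta^{-3}q\otimes q\big)\in J^{2,+}\bar u(\x_\eps).
\]
Let $z=\Sigma^*q$. Since $|\vartheta-1|\le c\eta$ and $|u_*|\le c$, we have $|\vartheta f(\cdot,u_*,z/\vartheta)-f(\cdot,u_*,z)|\le C\eta(1+|z|)$. Consequently
\[
\vartheta\mathcal H(\tilde q,\tilde A)\le\mathcal H(q,A)-\tfrac29\eta|z|^2+C\eta(1+|z|)\le\mathcal H(q,A)-\tfrac\eta8|z|^2+C\eta.
\]
Apply Proposition \ref{split} to $(\tilde q,\tilde A)$ and, through Remark \ref{dual}, to $(-q',-A')$. For small $\eps$, the resulting samples are $C\eps$-samples of $\x$ and $\x'$, so Step 3 applies to them. In particular they avoid $B_3$. Primes will indicate evaluation at the second sample, with $v$ in place of $u$. At the first sample, one of
\begin{gather}
\Val\big[\mathcal H(q,A)-\tfrac\eta8|z|^2\big]\ge\tfrac12\dot I_s(\omega)-C\eta,\label{int1}\\
\bar x\in\partial D\quad\text{and}\quad\langle q_x,\vec n(\bar x)\rangle+\bar g(s,\bar x,u_*)\ge-\fm-C\eta\label{bd1}
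\end{gather}
holds. At the second sample, one of
\begin{gather}
\Val\mathcal H'(q',A')\le-\dot I_{s'}(\omega')+C\eta,\label{int2}\\
\bar x'\in\partial D\quad\text{and}\quad\langle q'_x,\vec n(\bar x')\rangle+\bar g(s',\bar x',v_*)\le\fm+C\eta\label{bd2}
\end{gather}
holds. Up to errors bounded by $C\eta+o(1)$,
\[
q_x=Dw(t,x)+\mu(x-x')-\hat G(\x'),\qquad q'_x=-Dw(t',x')+\mu(x-x')-\hat G(\x').
\]

Suppose $\bar x\in\partial D$. By \eqref{ball} and \eqref{key}, $\mu\langle x-x',\vec n(\bar x)\rangle\le C\eta+o(1)$. As the sample avoids $B_1$, the product $\langle\hat G(\x'),\vec n(\bar x)\rangle$ is within $C\eta+o(1)$ of $\bar g(s,\bar x,v(s,\bar x,\omega))$. By \eqref{vclose} and \eqref{key},
\[
\langle q_x,\vec n(\bar x)\rangle+\bar g(s,\bar x,u_*)\le-(2L+1)w_*+2Lw_*+C\eta+o(1)\le-\delta+C\eta+o(1).
\]
Likewise, suppose $\bar x'\in\partial D$. Then $\mu\langle x-x',\vec n(\bar x')\rangle\ge-C\eta-o(1)$, and $\langle\hat G(\x'),\vec n(\bar x')\rangle$ is within $\eta+o(1)$ of $\bar g(s',\bar x',v_*)$. Hence
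\[
\langle q'_x,\vec n(\bar x')\rangle+\bar g(s',\bar x',v_*)\ge\delta-C\eta-o(1).
\]
Since $\delta>\fm$, both \eqref{bd1} and \eqref{bd2} fail for small $\eta$. So \eqref{int1} and \eqref{int2} hold.

\medskip
\noindent\textbf{Step 5.} The interior inequalities are incompatible.

Let $e_*:=\|\mathbf c_s(\omega)-\mathbf c_{s'}(\omega')\|\wedge1$. The function $\hat{\mathbf c}$ is Lipschitz, and both samples avoid $B_4$. By \eqref{alpha},
\begin{equation}\label{err}
\widehat Ce_*\le\widehat C\big(e_s(\omega)+e_{s'}(\omega')\big)+o(1)=\tfrac12\big(\dot I_s(\omega)+\dot I_{s'}(\omega')\big)+o(1).
\end{equation}
Fix $(\theta,\gamma)$. Since $\mathbf c$ is bounded,
\[
\Delta_1:=|b-b'|+|\sigma-\sigma'|\le C(\Delta+e_*)+o(1).
\]
Direct differentiation of $\Pi$ at $(\x,\x')$ gives
\begin{align*}
|\langle\beta,D_\x\Pi\rangle+\langle\beta',D_{\x'}\Pi\rangle|&\le\Delta_1(\mu\Delta+C_\eta)+C_\eta\Delta,\\
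|\Sigma^*D_\x\Pi+\Sigma'^*D_{\x'}\Pi|&\le\Delta_1(\mu\Delta+C_\eta)+C_\eta\Delta+\alpha|h(s)-h(s')||\zeta-\zeta'|,\\
\tr\bigg[\binom{\Sigma}{\Sigma'}^{\!*}D^2\Pi\binom{\Sigma}{\Sigma'}\bigg]&\le\mu\Delta_1^2+C_\eta(\Delta_1+\Delta)+\alpha|h(s)-h(s')|^2.
\end{align*}
The constants $C_\eta$ do not depend on the second approximation, because $\hat G$ depends on $\zeta$ only through the coordinates of $\Xi^1$. The terms containing $\alpha$ are $o(1)$, by \eqref{alpha} and the Lipschitz continuity of $h$. By \eqref{key}, each right-hand side is therefore at most $C\eta+C_\eta\mu e_*+o(1)$.

With $z'=\Sigma'^*q'$, the second estimate gives
\[
|z-z'|\le L|Dw(t,x)|+L|Dw(t',x')|+C\eta+C_\eta\mu e_*+o(1).
\]
Changing first $(s,\omega)$ to $(s',\omega')$ and then the other arguments, we find
\[
f(s,\bar x,u_*,z;\omega)-f(s',\bar x',v_*,z';\omega')\le Ce_*(1+|z|)^{3/2}+L\big(|\bar x-\bar x'|+|u_*-v_*|+|z-z'|\big).
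\]
By Young's inequality and $e_*\le1$, the first term on the right is at most $\frac\eta8(1+|z|^2)+C\eta^{-3}e_*$. By \eqref{vclose} and \eqref{key}, $|u_*-v_*|\le w(t,x)+w(t',x')+C\eta+o(1)$.

Now add these estimates and use the matrix inequality of Theorem \ref{sums}. The terms involving $w$ are bounded by the left-hand side of \eqref{barrier} for $w$, taken once at $(t,x)$ and once at $(t',x')$. With \eqref{mu} we obtain, for all $(\theta,\gamma)$,
\[
\mathcal H(q,A)-\tfrac\eta8|z|^2-\mathcal H'(q',A')\le-2\delta+C\eta+\widehat Ce_*+o(1).
\]
By \eqref{val}, \eqref{int1} and \eqref{int2}, the maximum of the left-hand side over the controls is at least $\frac12\dot I_s(\omega)+\dot I_{s'}(\omega')-C\eta$. In view of \eqref{err}, this gives $2\delta\le C\eta+o(1)$. Let $\eps\to0$ and then $\alpha\to\infty$. Since $C$ does not depend on $\eta$, we reach a contradiction for small $\eta$. Theorem \ref{main} is proved.\qed

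\subsection{Failure of uniqueness and optimality of the bound}

\begin{theorem}\label{sharp}
Let $d=m=T=1$, $D=(0,1)$ and $\Theta_0=\{0,1\}$, and let $\Gamma_0$ be a singleton. Fix $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$ and $\chi(1)=0$. For $a\in(0,1]$ put
\[
b=\theta-1,\qquad\sigma=f=\Phi=0,\qquad g=a\theta(1-t)\chi(x).
\]
These data satisfy \cite[Assumption 4.1]{BLL}, with $L$ independent of $a$, and $\fm=a$. For every $a'\in[0,a]$,
\[
u_{a'}(t,x):=\frac{a'}2\big((1-t-x)^+\big)^2
\]
is a viscosity solution of \eqref{hjbi}, for all $M,N\ge0$. In particular uniqueness fails, and $u_a(0,0)-u_0(0,0)=\fm/2$.
\end{theorem}

\begin{proof}
The data are smooth and bounded, and every boundary point is characteristic. This gives the first assertions. The function $u=u_{a'}$ is $C^1$ and vanishes at $t=1$. It satisfies
\[
\partial_tu=\partial_xu\le0,\qquad\partial_{\vec n}u(t,0)=-a'(1-t),\qquad\partial_{\vec n}u(t,1)=0.
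\]
It suffices to take $M=N=0$, so that $\overline{\mathcal E}^{M,N}_{\tau,\rho}=E_\tau$. We indicate the value of $\theta$ by a subscript: $\mathcal L_0\phi=\mathfrak d_t\phi-D\phi$ and $\mathcal L_1\phi=\mathfrak d_t\phi$. These expressions are Lipschitz in $x$, locally uniformly in time. We may therefore take the limits in Definition \ref{visc} along $x=\xi$.

Let $\phi$ touch $u$ from above. On $\Omega_\tau$, the point $\xi$ minimizes $(\phi-u)(\tau,\cdot)$, and $E_\tau[(\phi-u)(\rho,\xi)]\ge0$ for $\rho\in\mathcal T_{\tau,\hat\tau}$. We claim that
\[
\esslimsup_{s\downarrow\tau}\mathfrak d_s\phi(s,\xi)\ge\partial_tu(\tau,\xi).
\]
The event on which this fails belongs to $\mathcal F_{\tau+}=\mathcal F_\tau$. On it, the drift of $(\phi-u)(\cdot,\xi)$ is negative almost everywhere up to some stopping time $\rho>\tau$. Capping $\rho$ at $\hat\tau$ and at times $T_0<T$, we would obtain a negative conditional expectation. This proves the claim.

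If $\xi\in D$, then $D\phi=\partial_xu$ at $(\tau,\xi)$, and so $\esslimsup\mathcal L_0\phi\ge0$. If $\xi\in\partial D$, then $\partial_{\vec n}\phi\ge\partial_{\vec n}u$ at $(\tau,\xi)$, and so $\mathcal B_1\phi(\tau,\xi)\ge0$, because $a'\le a$. Thus $u$ is a subsolution.

Let $\phi$ touch $u$ from below. In the same way, $\essliminf\mathfrak d_s\phi(s,\xi)\le\partial_tu(\tau,\xi)\le0$. If $\xi\in D$, then $\Val\mathcal L\phi=\mathfrak d_s\phi+(D\phi)^-$ has essential lower limit at most $\partial_tu-\partial_xu=0$. If $\xi\in\partial D$, then $\partial_{\vec n}\phi\le\partial_{\vec n}u\le0$ at $(\tau,\xi)$, and
\[
\Val[\mathcal L\phi\wedge\mathcal B\phi]\le\mathcal B_0\phi\vee\mathcal L_1\phi=\partial_{\vec n}\phi\vee\mathfrak d_s\phi.
\]
The essential lower limit is again nonpositive. Thus $u$ is a supersolution.
\end{proof}

\begin{remark}[The classical boundary condition]
Replace $g$ by $\bar g=\Val g$. By \eqref{val}, the boundary inequalities in \eqref{hjbi} become the usual viscosity form of the Neumann condition $\partial_{\vec n}u+\bar g(t,x,u)=0$. The function $\bar g$ satisfies Assumption \ref{H}(iii) and is free of the controls. So comparison holds for this formulation for every $g$ and every $\sigma$ allowed by Assumption \ref{H}.
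\end{remark}

\begin{remark}[Scope of the results]
In Theorem \ref{sharp} we have $dK_s=(1-\theta_s)\mathbf 1_{\{X_s=0\}}ds$, so $g\,dK=0$ and the value of the game is $u_0=0$. Hence, when $\fm>0$, equation \eqref{hjbi} need not characterize the value. We do not identify a boundary condition that does so in general, and we do not claim that $\fm=0$ is necessary for uniqueness in each individual problem. Our $b$ and $\sigma$ are bounded, so case (c) of Theorem \ref{main} does not cover the unbounded control problems of \cite{Q26}.
\end{remark}

\appendix
\section{Proof of Lemma \ref{approx}}

Let $Y$ be continuous and adapted, and put $t_j=jT/n$. Choose a smooth partition of unity $(\chi_j)_{0\le j<n}$ on $[0,T]$, with $\chi_j\ge0$ vanishing outside $[t_j,t_{j+2}]$. As $n\to\infty$, the processes $\sum_j\chi_j(t)Y_{t_j}$ converge to $Y$ uniformly, almost surely. It is thus enough to approximate each $\chi_j(t)Y_{t_j}$.

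Since $\mathbb B$ is separable and the filtration is Brownian, $Y_{t_j}$ is a limit in probability of finite sums $\sum_iF_i(W_{s_1},\dots,W_{s_l})\mathbf b_i$, with $s_1,\dots,s_l\le t_j$, $F_i\in C_b^\infty$ and $\mathbf b_i\in\mathbb B_0$. On the support of $\chi_j$ we have $W_{s_r}=\int_0^t\mathbf 1_{[0,s_r]}dW$. Approximate each $\mathbf 1_{[0,s_r]}$ in $L^2(0,T)$ by a smooth function. By Doob's inequality, the corresponding integrals converge uniformly in probability, and the $F_i$ are Lipschitz. Collecting the finitely many integrals into one vector $\Xi$ proves the first assertion.

If $Y$ is bounded and predictable, the continuous adapted processes $n\int_{(t-1/n)^+}^tY_sds$ converge to $Y$ almost everywhere for $dt\otimes dP$. The second assertion therefore follows from the first.\qed

\end{document}
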